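\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\RR}{\mathcal R}
\newcommand{\PP}{\mathbb P}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\per}{L^2_{\rm per}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{The linearization principle for self-propelled motions
of a rigid body in a viscous fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A rigid body of arbitrary shape swims through a Navier-Stokes fluid in 3D
by means of a tangential velocity on its surface. We ask which of its
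steady or time-periodic motions are stable. The motion may be of any size.
It is only assumed to be smooth, to have finite energy, and to carry the
body off to infinity. If the linearized system has no Floquet exponent in
the closed right half plane, we prove that the motion is stable in the
energy norm and attracts every nearby Leray-Hopf solution. If there is an
exponent in the open right half plane, we prove that it is unstable. For
self-oscillations under a steady stroke, where the exponent zero is always
present, we obtain orbital stability. Stability had been known for small
motions of a ball. The main difficulties are that there is no spectral gap
and that a slight turn of the body displaces the whole of its wake.
\end{abstract}

\section{Introduction}

We study the stability of self-propelled motions of a rigid body in a
viscous incompressible fluid, with no restriction on the shape of the body
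or on the Reynolds number. Let $B\subset\R^3$ be a bounded domain with
smooth boundary such that $\Omega=\R^3\setminus\overline B$ is connected.
The body $B$ has mass $m>0$, a symmetric positive definite tensor of
inertia $J$, and its center of mass at the origin. In the frame attached to
the body, the fluid velocity $u$, the pressure $p$ and the rigid velocity
$V=\eta+\omega\times x$ satisfy (\cite{Ga02})
\begin{equation}
\begin{split}
&\partial_tu+(u-V)\cdot\nabla u+\omega\times u=\Delta u-\nabla p,\qquad
\dv u=0\quad\mbox{in $\Omega$},\\
&u|_{\partial\Omega}=V+u_*,\qquad u\to0\quad\mbox{as $|x|\to\infty$},\\
&m\eta'+m\,\omega\times\eta+\int_{\partial\Omega}\mathbb S(u,p)\nu\,dS=0,\\
&J\omega'+\omega\times J\omega+\int_{\partial\Omega}x\times\mathbb S(u,p)\nu\,dS=0.
\end{split}
\label{system}
\end{equation}
Here $\mathbb S(u,p)=2Du-p\mathbb I$, $Du$ is the symmetric gradient, and
the unit normal $\nu$ points into $B$. The stroke $u_*$ is a prescribed
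smooth tangential field that is $T$-periodic in time, possibly steady.
For the existence of steady and periodic solutions we refer to Galdi
\cite{Ga99,Ga20}, and for weak solutions of the initial value problem to
Serre \cite{Se} and Silvestre \cite{Si}.

The stability of the rest state was proved by Ervedoza, Maity and Tucsnak
\cite{EMT} for a ball, and by Galdi \cite{Ga23} and Maity and Tucsnak
\cite{MT} for other shapes. See Hishida and Jin \cite{HJ} for the Navier
boundary condition. Our starting point is the paper \cite{H} of Hishida,
who proved the $L^3$-stability of nontrivial time-dependent basic motions
$(u_b,V_b)$ under two restrictions: the motion is small, and the body is a
ball. Large motions need not be stable. What one wants in general is
therefore a criterion, and the natural candidate is that the linearized
system decides the matter.

In bounded domains this linearization principle is classical, see
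Sattinger \cite{Sat} and Yudovich \cite{Yu}. In exterior domains the
essential spectrum reaches the imaginary axis, and the known results
concern obstacles whose motion is prescribed. Sazonov \cite{Sa94}
justified the principle for steady flow past a translating obstacle, and
in \cite{Sa03} he treated periodic flows by relating the monodromy
operator to a Wiener-Hopf operator. Other spectral criteria for steady
flows are due to Neustupa \cite{Ne09,Ne16}. Galdi and Neustupa \cite{GN}
proved the instability half for a rotating obstacle. We know of no such
result for a body that moves freely in an unbounded fluid.

The present paper establishes both halves of the principle for
\eqref{system}. Two terms cause trouble. If $w$ and $\omega_w$ are the
disturbances of the velocity and of the angular velocity, the equation for
$w$ contains
\begin{equation}
(\omega_w\times x)\cdot\nabla u_b,\qquad (\omega_w\times x)\cdot\nabla w.
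\label{bad}
\end{equation}
The first is the obstruction pointed out in \cite[Subsection 3.7]{H}. The
energy method controls it only if $|x|u_b\in L^2$, which fails in the
presence of a wake. The second is nonlinear, but it is not of lower order
at spatial infinity.

We deal with the first term by changing the flow with which the solution
is compared. We write the far field of $u_b$ as a wake emitted by a source
attached to the body, and let the same source travel along the
\emph{actual} trajectory. The resulting displacement of the wake is
bounded, in suitable norms, by the maximal function of the disturbance of
the rigid velocity (Proposition \ref{p-wake}). The rest of the disturbance
then obeys an energy inequality whose right-hand side is essentially
local. Reducing stability to a bound on a local norm in $L^2$ with respect
to time is an idea of Neustupa \cite{Ne09}.

To get this bound we construct no evolution operator for the linearized
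system. The Floquet transform and a compactness argument of Ehrling's type
give an inequality in which the equation is tested only against smooth
fields of bounded support (Proposition \ref{p-obs}). Against such fields
the second term of \eqref{bad} is harmless, and so is the lack of
regularity of weak solutions. This inequality does not see the direction
of time. We recover that direction by means of a decreasing weight whose
rate varies slowly.

Section \ref{s-result} contains the main results and examples. Section
\ref{s-wake} studies the wake, and section \ref{s-energy} derives the
energy inequality. Section \ref{s-lin} is concerned with the linearized
system. The theorems are proved in the last section.

\section{Main results}
\label{s-result}

\subsection{Weak solutions}

Let $B_R$ be the ball of radius $R$ about the origin. We choose the unit of
length so that $\overline B\subset B_1$. We write
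$\jx=(1+|x|^2)^{1/2}$, $\|\cdot\|_{q,D}$ for the norm of $L^q(D)$, and
$\|\cdot\|_q$ when $D=\R^3$. The space of rigid velocities
$V=\eta+\omega\times x$ is denoted by RM, and we set
\[
|V|=|\eta|+|\omega|,\qquad L_Vf=V\cdot\nabla f-\omega\times f.
\]
Constants $C$ may depend on the body and on the basic motion.

As in \cite{Si,EMT,H}, the pair $(u,V)$ is regarded as one field
$U=u\chi_\Omega+V\chi_B$. The rigid part of a field $U$ is denoted by
$V_U=\eta_U+\omega_U\times x$. Set
\[
X=\{U\in L^2(\R^3)^3;\ \dv U=0,\ U|_B\in{\rm RM}\},\quad
X^1=X\cap H^1(\R^3),\quad \E=X\cap C_0^\infty(\R^3).
\]
The class $\E$ is dense in $X$ and in $X^1$. We use the forms
\begin{align*}
(U,\Phi)&=\int_\Omega U\cdot\Phi\,dx+m\eta_U\cdot\eta_\Phi+J\omega_U\cdot\omega_\Phi,
\qquad a(U,\Phi)=2\int_\Omega DU:D\Phi\,dx,\\
b(A;U,\Phi)&=\int_\Omega(A\cdot\nabla U-L_{V_A}U)\cdot\Phi\,dx
+m(\omega_A\times\eta_U)\cdot\eta_\Phi+(\omega_U\times J\omega_A)\cdot\omega_\Phi,
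\end{align*}
and the energy norm $\|U\|=(U,U)^{1/2}$. On $X^1$ we have
$a(U,\Phi)=\int_{\R^3}\nabla U:\nabla\Phi$ and
$|V_U|\le C\|\nabla U\|_2$. The form $b$ is skew in its last two
arguments, because $(A-V_A)\cdot\nu=0$ on $\partial\Omega$. The weak form
of \eqref{system} is
\begin{equation}
\frac d{dt}(U,\Phi)+a(U,\Phi)+b(U;U,\Phi)=0\qquad(\Phi\in\E).
\label{weak}
\end{equation}

The basic motion $U_b=u_b\chi_\Omega+V_b\chi_B$ is a $T$-periodic solution
of \eqref{system}, smooth on $\overline\Omega\times\R$. Throughout the
paper we assume that
\begin{gather}
u_b\in C(\R;H^3(\Omega)),\label{A1}\\
\mbox{the path of the center of mass in the inertial frame is unbounded.}
\label{A2}
\end{gather}
Condition \eqref{A2} says that the body really swims. For a steady motion
it means that $\eta_b\cdot\omega_b\ne0$, or else $\omega_b=0\ne\eta_b$.

A \emph{lift} is a field $Z\in C^1([0,\infty);X)$ with bounded support in
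$x$ such that $Z|_\Omega\in C^1([0,\infty);C^2(\overline\Omega))$ and $Z$
has the jump $u_*$ across $\partial\Omega$. A \emph{weak solution} is a
weakly continuous $U:[0,\infty)\to X$ with
$U-U_b\in L^2_{\rm loc}([0,\infty);X^1)$ that satisfies \eqref{weak} and,
for some lift $Z$ and $v=U-Z$, the energy inequality
\begin{equation}
\frac12\|v(t)\|^2+\int_s^t a(v,v)\,d\tau\le\frac12\|v(s)\|^2
-\int_s^t\big\{(\partial_\tau Z,v)+a(Z,v)+b(U;Z,v)\big\}\,d\tau
\label{EI}
\end{equation}
for $s=0$ and all $t>0$. Testing \eqref{weak} with the difference of two
lifts shows that \eqref{EI} then holds for every lift. The Galerkin method
with a basis in $\E$ gives a weak solution for every $U(0)\in X$, as in
\cite{Se,Si}. If \eqref{EI} also holds for a.e.\ $s$ and all $t>s$, as it
does for strong solutions, we speak of the \emph{strong energy inequality}.

\subsection{Main results}

The linearized operator is given by
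\[
\langle\LL y,\Phi\rangle=\frac d{dt}(y,\Phi)+a(y,\Phi)+b(U_b;y,\Phi)+b(y;U_b,\Phi)
\qquad(\Phi\in\E).
\]
Because of \eqref{bad}, its solutions cannot be expected to have finite
energy. Let $\HH$ be the Hilbert space of solenoidal fields
$y\in H^1_{\rm loc}(\R^3)$ with $y|_B\in{\rm RM}$ and
\[
\|y\|_\HH^2=\int_{\R^3}\jx^{-11/4}\big(|y|^2+|\nabla y|^2\big)\,dx<\infty.
\]
This space allows a field to be of order one inside a parabolic wake, but
it contains no nonzero polynomial. Let $\per$ denote $T$-periodic functions
with the norm of $L^2(0,T)$. We call $\lambda\in\mathbb C$ a \emph{Floquet
exponent} if $\LL y=0$ has a complex solution
\[
y(t)=e^{\lambda t}\varphi(t),\qquad 0\ne\varphi\in\per(\HH),
\]
which is called a \emph{Floquet solution}. For a steady motion the
exponents are the eigenvalues with eigenfunction in $\HH$, modulo
$2\pi i/T$.

\begin{theorem}
\label{t-stab}
Suppose \eqref{A1}--\eqref{A2} and that there is no Floquet exponent with
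$\re\lambda\ge0$. Then there are constants $\varepsilon_*,C>0$ with the
following property. Let $U$ be any weak solution, set $w=U-U_b$, and assume
$\|w(0)\|\le\varepsilon_*$. Then
\begin{gather}
\sup_{t\ge0}\|w(t)\|\le C\|w(0)\|^{1/6},\qquad
\sup_{t\ge0}|V_w(t)|^2+\int_0^\infty\|w\|_\HH^2\,dt\le C\|w(0)\|^2,
\label{concl1}\\
\lim_{t\to\infty}\Big(|V_w(t)|+\int_t^{t+1}\|w\|^2\,d\tau\Big)=0.
\label{concl2}
\end{gather}
If $U$ satisfies the strong energy inequality, then $\|w(t)\|\to0$ as
$t\to\infty$.
\end{theorem}

\begin{theorem}
\label{t-inst}
Suppose \eqref{A1}--\eqref{A2} and that there is a Floquet exponent with
$\re\lambda>0$. Then there are $R,\varepsilon_0>0$ and initial values
arbitrarily close to $U_b(0)$ in $X$ such that every weak solution with
one of these initial values satisfies
\[
\sup_{t\ge0}\|U(t)-U_b(t)\|_{2,B_R}\ge\varepsilon_0.
\]
\end{theorem}

If the stroke is steady but the motion is not, then $\partial_tU_b$ is a
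Floquet solution with exponent zero, and Theorem \ref{t-stab} does not
apply. The next theorem covers this case.

\begin{theorem}
\label{t-orb}
Suppose \eqref{A1}--\eqref{A2}, $\partial_tu_*\equiv0$ and
$\partial_tU_b\not\equiv0$. Assume that every Floquet solution with
$\re\lambda\ge0$ is a constant multiple of $\partial_tU_b$, and that
$\LL y=0$ has no solution $y=t\,\partial_tU_b+\varphi$ with
$\varphi\in\per(\HH)$. Then for every weak solution with
$\|U(0)-U_b(0)\|$ small enough there is $\theta\in C^1[0,\infty)$ with
\[
\theta(0)=0,\qquad \lim_{t\to\infty}\theta'(t)=1,\qquad
\|\theta'-1\|_{L^2(0,\infty)}\le C\|U(0)-U_b(0)\|,
\]
such that the conclusions of Theorem \ref{t-stab} hold for
$w(t)=U(t)-U_b(\theta(t))$.
\end{theorem}

\begin{remark}
The power $1/6$ measures the displacement of the far wake, and we have not
tried to optimize it. Other exponents on the imaginary axis, motions that
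violate \eqref{A2}, and external forces such as gravity are not treated
here. For small motions of a ball, the theorem of \cite{H} gives
information that ours does not, since it allows aperiodic motions and
yields decay rates for data in $L^3$.
\end{remark}

\subsection{Basic motions}
\label{ss-ex}

Steady self-propelled motions of finite energy are discussed in
\cite[Subsection 2.4]{H}. The following classical family provides motions
of every size for every body. Let $u_b=\nabla\phi=O(|x|^{-3})$ be the
potential flow with $\partial_\nu\phi=V_b\cdot\nu$, and set
$u_*=u_b|_{\partial\Omega}-V_b$. The tensor $Du_b$ is symmetric, divergence
free and $O(|x|^{-4})$, so it exerts neither force nor torque. Hence
\eqref{system} holds as soon as $V_b$ solves Kirchhoff's equations for a
body in an ideal fluid. If $V(t)$ is such a solution, so is
$\alpha V(\alpha t)$ for every $\alpha>0$. Translations along the principal
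axes of the added mass tensor are always steady solutions.

Both alternatives of the linearization principle occur in this family.

\begin{proposition}
\label{p-ex}
\begin{enumerate}
\item Let $V$ be a steady or periodic solution of Kirchhoff's equations
that satisfies \eqref{A2}. For small $\alpha>0$, the motion with
$V_b(t)=\alpha V(\alpha t)$ has no exponent with $\re\lambda\ge0$.
\item Let $B$ be a homogeneous ellipsoid with three different axes, and
let $e$ be the unit vector along the middle one. There is $\alpha>0$ such
that the steady motion with $V_b=\alpha(e+e\times x)$ has an exponent with
$\re\lambda>0$ whenever the density of the body is large enough.
\end{enumerate}
\end{proposition}

\section{The wake}
\label{s-wake}

\subsection{Evolution along a trajectory}

Let $V:\R\to{\rm RM}$ and $c:\R\to[1/2,2]$ be bounded and measurable. The
factor $c$, called the clock, is needed only for Theorem \ref{t-orb}; on a
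first reading one may take $c\equiv1$. We measure the deviation from the
basic motion by
\begin{equation}
\sigma(t)=|cV-V_b|(t)+|c(t)-1|,\qquad
\delta(t)=\sup_{\ell>0}\frac1\ell\int_{t-\ell}^t\sigma\,d\tau.
\label{delta}
\end{equation}
Note that $\sigma\le\delta$ a.e. Let $\Theta(t)x=\xi(t)+Q(t)x$, with $Q(t)$
a rotation, be the placement of the body, determined by $\Theta(0)={\rm id}$
and $\partial_t\Theta(t)x=c(t)Q(t)V(x,t)$. Set
$g(t,\tau)=\Theta(t)^{-1}\Theta(\tau)$, and let $g_*$ be the push-forward of
vector and tensor fields by the rigid map $g$. Then
\[
E(t,\tau)=e^{(\int_\tau^tc)\Delta}\,g(t,\tau)_*
\]
is the evolution operator of $\partial_tf=c(\Delta+L_V)f$ in $\R^3$. It
commutes with the Leray projection $\PP$ of the whole space. The subscript
$b$ indicates the case $(c,V)=(1,V_b)$. We recall that
$e^{\ell\Delta}\PP\dv$ is the convolution with a kernel $\Gamma_\ell$ such
that (\cite[Chapter 11]{LR})
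\begin{equation}
|\nabla^j\Gamma_\ell(x)|\le C_j\big(|x|+\sqrt\ell\,\big)^{-4-j}.
\label{oseen}
\end{equation}

Periodicity gives $\Theta_b(t+T)=\Theta_b(T)\Theta_b(t)$. By \eqref{A2} the
rigid map $\Theta_b(T)$ has no fixed point, so it is a screw motion with a
nonzero shift along its axis. Thus there are a unit vector $\gamma$ and
$d>0$ such that
\begin{equation}
\gamma\cdot\Theta_b(t+T)y=\gamma\cdot\Theta_b(t)y+dT\qquad(t\in\R,\ y\in\R^3).
\label{screw}
\end{equation}

\begin{lemma}
\label{l-count}
For $t,r\in\R$, $y\in\R^3$ and $A\ge1$ set
\[
S(x)=\sum_{\ell\in(r+T\mathbb Z)\cap[A,2A)}
\big(|x-g(t,t-\ell)y|+\sqrt A\,\big)^{-4}.
\]
Then $\|S\|_1\le CA^{1/2}$ and
$\|S\|_\infty\le CA^{-3/2}(1+\delta(t)A)\langle y\rangle$. If $g=g_b$, then
$\|S\|_\infty\le CA^{-3/2}$.
\end{lemma}

\begin{proof}
There are at most $CA$ terms, each with $L^1$-norm $CA^{-1/2}$. The last
assertion follows from \eqref{screw}.

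For the general case fix $\kappa\in(0,1)$ with
$\kappa\sup|\eta_b|\le d/2$. Divide $[t-2A,t]$ into at most
$C(1+\delta(t)A)$ intervals $I$ with $\int_I\sigma\le\kappa$. Since
$|(QQ_b^\top)'|\le\sigma$, for each $I$ there is a constant rotation $O$
with $|Q-OQ_b|\le\kappa$ on $I$. Now $\xi'=cQ\eta$ and
$\xi_b'=Q_b\eta_b$. So if $\tau,\tau'\in I$ differ by a multiple of $T$,
then \eqref{screw} yields
\[
|\xi(\tau)-\xi(\tau')|\ge\frac d2|\tau-\tau'|-\kappa.
\]
If $|x-g(t,\tau)y|\le\rho$, then $|\Theta(t)x-\xi(\tau)|\le\rho+|y|$. Hence
this happens for at most $C(1+\delta(t)A)(1+\rho+|y|)$ terms of the sum.
Summation over dyadic $\rho\ge\sqrt A$ completes the proof.
\end{proof}

\subsection{Representation of the basic flow}

\begin{proposition}
\label{p-rep}
There are $T$-periodic fields $W_b\in C(\R;H^3(\R^3))$, $N$ and $F$ such
that $W_b=u_b+N$ in $\Omega$ and
\begin{equation}
W_b(t)=\int_0^\infty E_b(t,t-\ell)\PP\dv F(t-\ell)\,d\ell.
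\label{Wb}
\end{equation}
The field $N$ is smooth, with $\nabla^jN,\,\nabla^j\partial_tN=O(|x|^{-3-j})$.
Uniformly in $t$ and $\rho\ge1$, we have $|u_b|\le C\jx^{-3/2}$ and
\begin{equation}
|F|\le C\jx^{-3},\qquad\int_{|x|>\rho}|F|\,dx\le\frac C\rho,\qquad
\|F\|_{H^2}+\|\jx F\|_{H^1}\le C.
\label{F}
\end{equation}
\end{proposition}

\begin{proof}
Extend $(u_b,p_b)$ into $B$ to a smooth periodic pair $(\tilde u,\tilde p)$
with $\dv\tilde u=0$. This is possible since the flux of $u_b$ vanishes.
The field
\[
G=(\partial_t-\Delta-L_{V_b})\tilde u+\dv(\tilde u\otimes\tilde u)+\nabla\tilde p
\]
is supported in $\overline B$. The divergence theorem, the condition
$(u_b-V_b)\cdot\nu=0$ and the balance of linear momentum give
\[
\int_BG\,dx=-(\varkappa'+\omega_b\times\varkappa),\qquad
\varkappa:=m\eta_b-\int_B\tilde u\,dx.
\]
Fix $\psi\in C_0^\infty(B_1)$ with integral one. Then
$G+(\partial_t-\Delta-L_{V_b})(\varkappa\psi)$ has mean zero. It therefore
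equals $\dv F_0$ for a smooth periodic $F_0$ supported in $B_1$. Set
\[
N=\PP(\varkappa\psi),\qquad W_b=\tilde u+N,\qquad F=F_0-\tilde u\otimes\tilde u.
\]
Then $(\partial_t-\Delta-L_{V_b})W_b=\PP\dv F$. Since $W_b$ is bounded in
$L^2$, we have $\|E_b(t,s)W_b(s)\|_\infty\to0$ as $s\to-\infty$, and
Duhamel's formula gives \eqref{Wb}.

Let $M_q(\rho)=\sup_t\|u_b(t)\|_{q,\{|x|>\rho\}}$ for $q=2,\infty$. Both
tend to zero as $\rho\to\infty$, by \eqref{A1} and periodicity. For large
$\rho$ we split $F=F'+F''$, where $F'$ is the restriction to
$|y|\le\rho/4$. By \eqref{oseen} and Young's inequality, the contribution
of $F''$ to \eqref{Wb} is bounded in $L^2$ by
$C\sup_t\|F''\|_{L^1\cap L^2}\le o(1)M_2(\rho/4)$, and in $L^\infty$ by
$C\sup_t\|F''\|_{L^2\cap L^\infty}\le o(1)M_\infty(\rho/4)$.

Consider $F'$, and choose $\kappa'>0$ with $\kappa'\sup|\eta_b|\le1/4$. For
$\ell\le\kappa'\rho$ the points $g_b(t,t-\ell)y$ stay in
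$\overline{B_{\rho/2}}$, so these $\ell$ contribute $O(\rho|x|^{-4})$ for
$|x|>\rho$. To treat $A\le\ell<2A$, write $\ell=r+kT$ with $0\le r<T$, so
that $F(t-\ell)=F(t-r)$, and sum over $k$ first. Lemma \ref{l-count} and
Minkowski's inequality bound this part by $CA^{-3/2}$ in $L^\infty$ and by
$CA^{-1/2}$ in $L^2$. Summing over dyadic $A\ge\kappa'\rho$, we find
\[
M_2(\rho)\le C\rho^{-1/2}+o(1)M_2(\rho/4),\qquad
M_\infty(\rho)\le C\rho^{-3/2}+o(1)M_\infty(\rho/4).
\]
Iteration gives $M_2(\rho)\le C\rho^{-1/2}$ and
$M_\infty(\rho)\le C\rho^{-3/2}$. Together with \eqref{A1}, these imply
\eqref{F}.
\end{proof}

\subsection{Displacement of the wake}

We now let the source $F$ travel along the trajectory of $(c,V)$ and set
\[
W(t)=\int_0^\infty E(t,t-\ell)\PP\dv F(t-\ell)\,d\ell,\qquad h=W-W_b.
\]
Then $\partial_tW=c(\Delta+L_V)W+\PP\dv F$, and so
\begin{equation}
\partial_th-c(\Delta+L_V)h=L_{cV-V_b}W_b+(c-1)\Delta W_b.
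\label{h-eq}
\end{equation}

\begin{proposition}
\label{p-wake}
There is a constant $C$, independent of $(c,V)$ and $t$, such that
$\|W(t)\|_{H^2}\le C$ and
\begin{equation}
\sum_{j\le2}\|\jx^{-11/8}\nabla^jh(t)\|_2+\|h(t)\|_4^2\le C\delta(t),\qquad
\|h(t)\|_2\le C\delta(t)^{1/6}.
\label{h-est}
\end{equation}
\end{proposition}

\begin{proof}
Let $W_\ell$ and $h_\ell$ be the integrands of $W(t)$ and $h(t)$. We call
$\ell$ the age. By \eqref{oseen} and \eqref{F},
\begin{equation}
\|W_\ell\|_{H^2}\le C\min\{\ell^{-1/2},\ell^{-5/4}\}.
\label{trivial}
\end{equation}
This proves the first assertion. It also allows us to assume that
$\delta=\delta(t)$ is small. In the rest of the proof $j\le2$.

\emph{Step 1: old ages.} Lemma \ref{l-count} gives
$\|S\|_4\le CA^{-1}(1+\delta A)^{3/4}\langle y\rangle^{3/4}$, and
$\langle y\rangle^{3/4}F$ is bounded in $L^1$ by \eqref{F}. Summing over
periods first, as in the preceding proof, for $W$ and $W_b$ separately, we
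obtain
\begin{equation}
\Big\|\nabla^j\int_A^{2A}h_\ell\,d\ell\Big\|_4\le CA^{-1}(1+\delta A)^{3/4}
\qquad(A\ge1).
\label{old}
\end{equation}

\emph{Step 2: young ages.} Let $\ell\le\kappa/\delta$, where $\kappa>0$ is
small. Join $(1,V_b)$ to $(c,cV)$ by a segment with parameter
$s\in[0,1]$. Let $\ell^s\in[\ell/2,2\ell]$ be the corresponding integral of
the clock over $(t-\ell,t)$. Let $g^s$ be the corresponding map
$g(t,t-\ell)$, with linear part $O^s$. The equations for $Q$ and $\xi$ give
\begin{equation}
|\partial_s\ell^s|+|\partial_sO^s|\le C\delta\ell,\qquad
|\partial_sg^sy|\le C\delta\ell(1+\ell+|y|).
\label{variation}
\end{equation}
We have
\[
h_\ell(x)=\int_0^1\partial_s\int_{\R^3}
\Gamma_{\ell^s}(x-g^sy)\,\big[O^sF(y,t-\ell)(O^s)^\top\big]\,dy\,ds.
\]
The derivative $\partial_s$ produces three terms, with the kernels
$\Delta\Gamma$, $\nabla\Gamma$ and $\Gamma$. By \eqref{screw},
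$|g^0(0)|\ge d\ell-C$. Hence we can fix $\kappa$ and $\ell_1\ge1$ so that
\begin{equation}
|g^sy|\ge d\ell/2\qquad\mbox{if $\ell_1\le\ell\le\kappa/\delta$ and $|y|\le d\ell/4$}.
\label{away}
\end{equation}

For $\ell\le\ell_1$ we use the smoothing of the heat semigroup in $L^2$ and
the last bound in \eqref{F}. This gives
\begin{equation}
\|h_\ell\|_{H^2}\le C\delta\ell\cdot\ell^{-3/2}
\big(\|F\|_{H^2}+\|\jx F\|_{H^1}\big)\le C\delta\ell^{-1/2}.
\label{small}
\end{equation}

For $\ell_1\le\ell\le\kappa/\delta$ we split $h_\ell=h'_\ell+h''_\ell$
according to whether $|y|\le d\ell/4$ or not. By \eqref{oseen} and
\eqref{variation}, the kernel of $\nabla^jh'_\ell$ is bounded by
\[
C\delta\big(\ell^2D^{-5}+\ell D^{-4}\big),\qquad D=|x-g^sy|+\sqrt\ell.
\]
Since $F$ is bounded in $L^1$, we get
$\|\nabla^jh'_\ell\|_2\le C\delta\ell^{1/4}$ and
$\|h'_\ell\|_4\le C\delta\ell^{-1/8}$. By \eqref{away} we also have
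$|\nabla^jh'_\ell(x)|\le C\delta\ell^{-3}$ for $|x|\le d\ell/4$. For
$h''_\ell$, Young's inequality and \eqref{F} give
\[
\|\nabla^jh''_\ell\|_q\le C\delta\,\big\||y|F\big\|_{q,\{|y|>d\ell/4\}}
\le C\delta\ell^{-2+2/q}\qquad(q=2,4).
\]
As $\jx^{-11/8}\in L^4$, we conclude that for these ages
\begin{equation}
\|\jx^{-11/8}\nabla^jh_\ell\|_2\le C\delta\ell^{-9/8},\qquad
\|h_\ell\|_4\le C\delta\ell^{-1/8},\qquad\|h_\ell\|_2\le C\delta\ell^{1/4}.
\label{young}
\end{equation}

\emph{Step 3: summation.} For the weighted norm, use
\eqref{small}--\eqref{young} for $\ell\le\kappa/\delta$ and \eqref{old} for
dyadic $A\ge\kappa/\delta$. Both parts are $O(\delta)$. For the $L^4$-norm,
split at $\ell=\delta^{-1/2}$ instead, which gives
$C(\delta^{9/16}+\delta^{1/2})$. For the $L^2$-norm, split at
$\ell=\delta^{-2/3}$ and use \eqref{trivial} for the larger ages. Both
parts are $O(\delta^{1/6})$.
\end{proof}

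\section{Energy inequality for the disturbance}
\label{s-energy}

Fix $\chi\in C_0^\infty(B_2)$ with $\chi=1$ near $\overline{B_1}$. Let
$\mathbb B$ be the Bogovskii operator of the annulus
$B_2\setminus\overline{B_1}$. It inverts the divergence on functions of
mean zero, maps $W^{j,q}_0$ into $W_0^{j+1,q}$ for $1<q<\infty$, and
satisfies $\|\mathbb Bf\|_{L^2}\le C\|f\|_{(H^1)^*}$, see \cite{GHH}. For a
solenoidal field $f$ on $\R^3$ set
\[
\Pi f=(1-\chi)f+\mathbb B[f\cdot\nabla\chi].
\]
This field is solenoidal, vanishes in $B_1$ and equals $f$ outside $B_2$.
Moreover $\|\Pi f-f\|_{W^{j,q}}\le C\|f\|_{W^{j,q}(B_2)}$. We also use the
norm $\|f\|_Y=\|\jx^{-3/2}f\|_2$. By Proposition \ref{p-rep} and Hardy's
inequality,
\begin{equation}
\||u_b||f|\|_{2,\Omega}\le C\|f\|_Y,\qquad
\|f\|_Y\le\|f\|_\HH,\qquad \|f\|_\HH\le C\|\nabla f\|_2\quad(f\in X^1).
\label{hardy}
\end{equation}

In this section $U$ is a weak solution with a continuous clock $c$. This
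means that the forms $a$ and $b$ in \eqref{weak}--\eqref{EI} are multiplied
by $c$. We set $w=U-U_b$ and suppose that $|c-1|\le C\|w\|_{2,B_1}$. For
$t\ge0$ let $V=V_U$. For $t<0$ let $c=1$ and let $V$ be a prescribed
history, which is $V_b$ except in subsection \ref{ss-inst}. This determines
$\sigma$, $\delta$ and $h$. We decompose
\[
w=v+k,\qquad k=\Pi h.
\]
Since $v=w$ in $B_1$, for $t\ge0$ we have
\begin{equation}
|V_w|\le C\sigma\le Cn,\qquad n:=\min\{\|v\|_Y,\|w\|_Y\}.
\label{n}
\end{equation}

\begin{lemma}
\label{l-energy}
There is $\varepsilon_1>0$ such that, if $\sigma\le\varepsilon_1$ on
$(-\infty,t_1]$, then for $0\le t\le t_1$
\begin{equation}
\|v(t)\|^2+\frac12\int_0^t\|\nabla v\|_2^2\,d\tau
\le\|v(0)\|^2+C\int_0^t\big(\|v\|_Y^2+\delta^2\big)\,d\tau.
\label{v-energy}
\end{equation}
Under the strong energy inequality, the initial time $0$ may be replaced
by a.e.\ $s$. Furthermore, for $\Phi\in\E$,
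\begin{gather}
\frac d{dt}(v,\Phi)+c\,a(v,\Phi)+c\,b(U;v,\Phi)=-\RR(\Phi),\label{v-eq}\\
|\RR(\Phi)|\le C\big(\|v\|_Y+\delta+\delta^{1/6}\|\nabla v\|_2\big)\|\nabla\Phi\|_2.
\label{R-est}
\end{gather}
\end{lemma}

\begin{proof}
Set $Z=U_b+k$ and
$\RR(\Phi)=(\partial_tZ,\Phi)+c\,a(Z,\Phi)+c\,b(U;Z,\Phi)$. Then
\eqref{v-eq} is \eqref{weak}. Subtracting the equation for $U_b$, we find
\begin{align*}
\RR(\Phi)={}&\int_\Omega\big\{\partial_tk-c(\Delta+L_V)k-L_{cV-V_b}u_b-(c-1)\Delta u_b\big\}\cdot\Phi\,dx\\
&+c\int_\Omega(U\cdot\nabla k+w\cdot\nabla u_b)\cdot\Phi\,dx
+(c-1)\int_\Omega(u_b\cdot\nabla u_b)\cdot\Phi\,dx+O(\sigma|V_\Phi|).
\end{align*}
Outside $B_2$, by \eqref{h-eq}, the expression in braces equals
\[
L_{cV-V_b}N+(c-1)\Delta N=O(\sigma|x|^{-3}).
\]
This is the cancellation for which $h$ was introduced. In $\Omega\cap B_2$
its $L^2$-norm is at most $C(\|h\|_{H^2(B_2)}+\sigma)\le C\delta$, by
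\eqref{h-eq} and \eqref{h-est}. Its norm in $L^{6/5}(\Omega)$ is therefore
$O(\delta)$. The third integral is $O(\sigma\|\Phi\|_6)$. In the second
integral we move the derivative onto $\Phi$. The boundary term is
$O(\sigma|V_\Phi|)$, and since $U=u_b+v+k$ in $\Omega$,
\[
\|U\otimes k\|_{2,\Omega}+\|w\otimes u_b\|_{2,\Omega}
\le C\big(\|v\|_Y+\|k\|_Y+\|k\|_4^2+\|k\|_3\|v\|_6\big).
\]
Proposition \ref{p-wake} now gives \eqref{R-est}.

Next we show that $Z$ may be used in \eqref{EI}, provided that
$\partial_tZ-cL_VZ$ is kept together as one term. Write
$Z=(U_b-\Pi W_b)+\Pi W$. The first part equals $-N$ outside $B_2$. On
$[0,t_1]$ approximate $W$ by the solutions $W_i$ of the same equation with
smooth compactly supported data, where the solenoidal fields $W_i(0)$ tend
to $W(0)$ in $H^1$ and $F_i\to F$ in $L^2(0,t_1;H^1)$. The fields $W_i$
and $N$ are $O(|x|^{-3})$ together with their time derivatives, and their
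gradients are $O(|x|^{-4})$. So a solenoidal cut-off at a large radius
shows that \eqref{EI} holds for $(U_b-\Pi W_b)+\Pi W_i$. By the energy
estimate in the whole space, $W_i\to W$ in
$C([0,t_1];H^1)\cap L^2(0,t_1;H^2)$, and
$(\partial_t-cL_V)W_i=c\Delta W_i+\PP\dv F_i$ converges in
$L^2(0,t_1;L^2)$. Since $\|U\|_4\|v\|_4$ is integrable in time, we can pass
to the limit and obtain
\[
\frac12\|v(t)\|^2+\int_0^tc\|\nabla v\|_2^2\,d\tau
\le\frac12\|v(0)\|^2-\int_0^t\RR(v)\,d\tau.
\]
The same argument works from any time $s$ at which \eqref{EI} holds.
Estimate \eqref{R-est} extends to $\Phi=v$ by density, and
$\delta\le\varepsilon_1$. This gives \eqref{v-energy} for small
$\varepsilon_1$.
\end{proof}

\begin{proposition}
\label{p-weight}
Let $\sigma\le\varepsilon_1$ on $(-\infty,t_1]$. Let $\mu\ge0$ be a bounded
function on $\R$, and set $\vartheta(t)=\exp(-\int_0^t\mu)$. Then
\begin{equation}
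\int_0^{t_1}\vartheta^2\big(\mu\|v\|^2+\|w\|_\HH^2\big)\,dt
\le C_1\Big(\|v(0)\|^2+\int_{-\infty}^0\vartheta^2\sigma^2\,dt
+\int_0^{t_1}\vartheta^2n^2\,dt\Big),
\label{weighted}
\end{equation}
where $C_1$ is independent of $\mu$ and $t_1$. Moreover, the function
\[
\NN(t)=\|v(0)\|^2+\int_{-\infty}^0\sigma^2\,d\tau+\int_0^tn^2\,d\tau
\]
satisfies, for $0\le s\le t\le t_1$,
\begin{equation}
\|v(t)\|^2+\int_0^t\big(\|\nabla v\|_2^2+\delta^2+\|w\|_\HH^2\big)\,d\tau\le C\NN(t),
\qquad \NN(t)\le e^{C_0(t-s)}\NN(s).
\label{gronwall}
\end{equation}
\end{proposition}

\begin{proof}
As $\vartheta$ is nonincreasing, $\vartheta\delta$ is bounded by the
one-sided maximal function of $\vartheta\sigma$. The Hardy-Littlewood
theorem gives
\[
\int_0^{t}\vartheta^2\delta^2\,d\tau\le C\int_{-\infty}^{t}\vartheta^2\sigma^2\,d\tau.
\]
By \eqref{h-est} and \eqref{hardy} we have $\|v\|_Y\le n+C\delta$ and
$\|w\|_\HH\le C(\|\nabla v\|_2+\delta)$. Multiply \eqref{v-energy} by
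$-(\vartheta^2)'(t)=2\mu\vartheta^2$, integrate over $(0,t_1)$, and add
$\vartheta(t_1)^2$ times \eqref{v-energy} at $t_1$. With \eqref{n}, this
yields \eqref{weighted}. The first part of \eqref{gronwall} follows in the
same way with $\vartheta=1$. It implies
$\NN'=n^2\le C\|v\|^2\le C_0\NN$, which gives the second part.
\end{proof}

\section{The linearized system}
\label{s-lin}

\subsection{An inequality with local test functions}

Let $Y$ be the completion of $\HH$ in the norm $\|\cdot\|_Y$. The embedding
$\HH\subset Y$ is compact because $11/8<3/2$. For a linear functional $f$
on $\E$ set
\[
|f|_R=\sup\big\{|\langle f,\Phi\rangle|;\ \Phi\in\E,\
{\rm supp}\,\Phi\subset B_R,\ \|\Phi\|_{H^3}\le1\big\}.
\]
This is the dual norm of a Hilbert norm.

\begin{lemma}
\label{l-compact}
If $y\in\HH$ and $(y,\Phi)=0$ for all $\Phi\in\E$, then $y=0$. If
$\{\varphi_i\}$ is bounded in $L^2(0,T;\HH)$ and $(\varphi_i,\Phi)$ is
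bounded in $H^1(0,T)$ for each $\Phi\in\E$, then $\{\varphi_i\}$ is
precompact in $L^2(0,T;Y)$.
\end{lemma}

\begin{proof}
Such a field $y$ is the gradient of a harmonic function outside $B_1$, and
it tends to zero at infinity by the mean value property. Hence
$y=O(|x|^{-2})$, so $y\in X$, and $y=0$ by density. From this and the
compactness of $\HH\subset Y$, the usual contradiction argument gives for
each $\varepsilon>0$ finitely many $\Phi_j\in\E$ such that
$\|y\|_Y\le\varepsilon\|y\|_\HH+\sum_j|(y,\Phi_j)|$ for all $y\in\HH$. The
second assertion follows.
\end{proof}

\begin{proposition}
\label{p-obs}
Suppose that no Floquet exponent has its real part in the compact interval
$I$. Then for every $\varepsilon>0$ there are $R\ge2$ and $C>0$ such that
\begin{equation}
\int_\R\|y\|_Y^2\,dt\le\varepsilon\int_\R\|y\|_\HH^2\,dt
+C\int_\R|(\mu+\LL)y|_R^2\,dt
\label{obs}
\end{equation}
for all $\mu\in I$ and $y\in L^2(\R;\HH)$.
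\end{proposition}

\begin{proof}
The Floquet transform
\[
y\mapsto\varphi_\beta(t)=\sum_{j\in\mathbb Z}e^{-i\beta(t+jT)}y(t+jT),
\qquad0\le\beta\le2\pi/T,
\]
satisfies Plancherel's identity for each of the three norms, and it turns
$\mu+\LL$ into $\mu+i\beta+\LL$. So it suffices to prove \eqref{obs} for
periodic functions, with integrals over $(0,T)$ and with $\mu$ replaced by
$\lambda\in I+i[0,2\pi/T]$.

If this fails for some $\varepsilon$, there are $\lambda_j\to\lambda$ and
periodic $\varphi_j$ with
\[
1=\int_0^T\|\varphi_j\|_Y^2\,dt
>\varepsilon\int_0^T\|\varphi_j\|_\HH^2\,dt
+j\int_0^T|(\lambda_j+\LL)\varphi_j|_j^2\,dt.
\]
By Lemma \ref{l-compact}, a subsequence converges weakly in $\per(\HH)$ and
strongly in $\per(Y)$. The limit $\varphi$ is nonzero and solves
$(\lambda+\LL)\varphi=0$. Thus $\lambda$ is an exponent, a contradiction.
\end{proof}

\subsection{The dissipative part}

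This subsection and the next are used only for Theorem \ref{t-inst} and
Proposition \ref{p-ex}. Set $\LL_0y=\LL y-b(y;U_b,\cdot)$. Let $X^{-1}$ be
the space of functionals on $\E$ that are bounded with respect to
$\|\nabla\Phi\|_2$. Pairings of complex fields are sesquilinear.

\begin{lemma}
\label{l-identity}
If $y\in L^2(0,T;X^1)$ and $\LL_0y=f\in L^2(0,T;(X^1)^*)$, then
$y\in C([0,T];X)$ and
$\frac12\frac d{dt}\|y\|^2+\|\nabla y\|_2^2=\re\langle f,y\rangle$.
\end{lemma}

\begin{proof}
We remove the unbounded drift by a change of variables. The solenoidal
field $A=\Pi V_b$ vanishes in $B_1$ and is rigid outside $B_2$. Set
$L_A\Phi=A\cdot\nabla\Phi-\Phi\cdot\nabla A$, and let $G(t)$ be the
propagator of $\partial_t\Phi=L_A\Phi$. This is the push-forward by a
volume preserving flow that fixes $B_1$ and is rigid far away. Hence
$G(t)$ is an isomorphism of $X$, $X^1$ and $\E$, and $M=G^*G$ is of class
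$C^1$ with values in the bounded operators on $X$.

The form $b(U_b;y,\Phi)-(y,L_A\Phi)$ is bounded on $X^1\times X^1$. Testing
the equation with $G(t)\Psi$, $\Psi\in\E$, we see that $z=G^{-1}y$ has
$(Mz)'\in L^2(0,T;(X^1)^*)$. Mollification in time and Friedrichs'
commutator lemma give, as for Lions' lemma, $z\in C([0,T];X)$ and
\[
\frac d{dt}\|y\|^2=\frac d{dt}(Mz,z)=2\re\langle(Mz)',z\rangle-(M'z,z).
\]
The right-hand side equals $2\re\langle f,y\rangle-2\|\nabla y\|_2^2$ plus
a quadratic form in $y$ that is bounded on $X^1$. On $\E$ this form is
$-2\re b(U_b;y,y)=0$, so it vanishes identically.
\end{proof}

\begin{lemma}
\label{l-reg}
Let $\re\lambda\ge0$, $v\in\per(\HH)$ and
$(\lambda+\LL_0)v=f\in\per(X^{-1})$. Then $v\in\per(L^6)$,
$\nabla v\in\per(L^2)$, and
\begin{equation}
\int_0^T\big(\re\lambda\,\|v\|^2+\|\nabla v\|_2^2\big)\,dt
=\re\int_0^T\langle f,v\rangle\,dt,
\label{per-energy}
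\end{equation}
where the first term is absent if $\re\lambda=0$. If $\re\lambda>0$, then
$v\in C(\R;X)$.
\end{lemma}

\begin{proof}
For solenoidal $\phi\in C_0^\infty(\R^3)$ we have
$(v,\Pi\phi)=\int_{\R^3}\tilde v\cdot\phi$, where
\[
\tilde v=v+\PP q,\qquad q=-\chi v+(\mathbb B^*v)\nabla\chi.
\]
Here $q$ is supported in $B_2$ and $\|q\|_{H^1}\le C\|v\|_\HH$. We test the
equation with $\Pi\phi$ and use \eqref{hardy} for the term
$u_b\cdot\nabla v$. Since $(\Delta+L_{V_b})q\in\dot H^{-1}(\R^3)$, we find
that
\begin{equation}
(\lambda+\partial_t-\Delta-L_{V_b})\tilde v=G\quad\mbox{modulo gradients},
\label{whole}
\end{equation}
with a solenoidal $G\in\per(\dot H^{-1})$. If $\re\lambda>0$, Duhamel's
formula and the energy estimate give a solenoidal solution
$v_1\in\per(H^1)$ of \eqref{whole}, with $\nabla v_1$ bounded independently
of $\lambda$. If $\re\lambda=0$, a weak limit gives one in $\per(\dot H^1)$.

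In the inertial frame, the curl of $e^{\lambda t}(\tilde v-v_1)$ is a
tempered solution of the heat equation on $\R^3\times(-\infty,0)$. Its
Fourier transform in $x$ must be supported at the origin. As
$\tilde v-v_1$ is solenoidal, it is thus a polynomial in $x$, and the
weight forces it to vanish. So $\tilde v=v_1$. If $\re\lambda>0$, then
$v\in\per(X^1)$ and Lemma \ref{l-identity} completes the proof.

If $\re\lambda=0$, set $y_\rho=e^{\rho\Delta}\tilde v$. This solves
\eqref{whole} with the force $e^{\rho\Delta}G$. As $\rho\to\infty$, we have
$\nabla y_\rho\to0$ in $\per(H^1)$ and $e^{\rho\Delta}G\to0$ in
$\per(\dot H^{-1}\cap L^2)$. Therefore $(\lambda+\LL_0)\Pi y_\rho\to0$ in
$\per(X^{-1})$. Since $v-\Pi y_\rho\in\per(X^1)$, we can apply Lemma
\ref{l-identity} to this field and let $\rho\to\infty$.
\end{proof}

\subsection{Unstable exponents}

For $\re\lambda>0$ and $V\in\per({\rm RM})$ set
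\[
h_\lambda[V](t)=\int_0^\infty e^{-\lambda\ell}E_b(t,t-\ell)(L_VW_b)(t-\ell)\,d\ell.
\]
This solves $(\lambda+\partial_t-\Delta-L_{V_b})h_\lambda=L_VW_b$. Since
$W_b$ is bounded in $H^3$, we have
$\|\jx^{-11/8}\nabla^jL_VW_b\|_2\le C|V|$ for $j\le2$. In this weighted norm
$E_b(t,t-\ell)$ grows at most like $(1+\ell)^3$. Hence $h_\lambda$ is
analytic in $\lambda$, and for each $\mu>0$
\begin{equation}
\sum_{j\le2}\|\jx^{-11/8}\nabla^jh_\lambda[V]\|_{\per(L^2)}\le C_\mu\|V\|_{\per}
\qquad(\re\lambda\ge\mu).
\label{h-lin}
\end{equation}

\begin{proposition}
\label{p-disc}
For each $\mu>0$ there are only finitely many exponents with
$\re\lambda\ge\mu$, modulo $2\pi i/T$. If $e^{\lambda t}\varphi$ is a
Floquet solution with $\re\lambda>0$, then
$\varphi=v_\varphi+\Pi h_\lambda[V_\varphi]$ with $v_\varphi\in C(\R;X)$.
\end{proposition}

\begin{proof}
For $v\in\per(\HH)$ and $k=\Pi h_\lambda[V_v]$ we have
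\[
(\lambda+\LL)(v+k)=(\lambda+\LL_0)v-M(\lambda)v,\qquad
M(\lambda)v:=-(\lambda+\LL_0)k-b(v+k;U_b,\cdot).
\]
The computation leading to \eqref{R-est}, with \eqref{h-lin} in place of
\eqref{h-est} and without the quadratic terms, shows that $M(\lambda)$ maps
$\per(Y)$ into $\per(X^{-1})$. It is analytic for $\re\lambda>0$ and
uniformly bounded for $\re\lambda\ge\mu$.

The Galerkin method gives a solution in $\per(X^1)$ of
$(\lambda+\LL_0)v=f$, which is unique by Lemma \ref{l-reg}. The solution
operator from $\per(X^{-1})$ to $\per(Y)$ is analytic by the resolvent
identity and compact by Lemma \ref{l-compact}. Its norm is
$O((\re\lambda)^{-1/2})$ by \eqref{per-energy}. Thus
$K(\lambda)=(\lambda+\LL_0)^{-1}M(\lambda)$ is an analytic family of compact
operators on $\per(Y)$, with norm less than one for large $\re\lambda$. By
the analytic Fredholm theorem, $1-K(\lambda)$ is invertible outside a
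discrete subset of the half plane $\re\lambda>0$.

If $e^{\lambda t}\varphi$ is a Floquet solution, set
$v=\varphi-\Pi h_\lambda[V_\varphi]$. Then $V_v=V_\varphi$, so $v\ne0$, and
$(\lambda+\LL_0)v=M(\lambda)v$. Lemma \ref{l-reg} gives $v\in C(\R;X)$ and
$v=K(\lambda)v$. This proves both assertions.
\end{proof}

\section{Stability and instability of the basic motion}

\subsection{Proof of Theorem \ref{t-stab}}
\label{ss-stab}

We use the notation of section \ref{s-energy} with the history $V_b$, so
that $v(0)=w(0)$. By \eqref{weak} we have
$\langle\LL w,\Phi\rangle=b(w;\Phi,w)$, and hence
\begin{equation}
|\LL w|_R\le C_R\|w\|_{2,B_R}^2.
\label{residual}
\end{equation}
Here $c\equiv1$. With the next subsection in mind, we nevertheless keep
the clock and use only section \ref{s-energy}, \eqref{obs} and
\eqref{residual}.

The function $\sigma$ is continuous on $[0,\infty)$, and
$\sigma\le C\|v\|$. By \eqref{gronwall} and continuity, there is
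$\varepsilon_2>0$ such that $\NN(t_1)\le\varepsilon_2$ implies
$\sigma\le\varepsilon_1$ up to $t_1$. In that case
$\delta(t)\le C\NN(t_1)^{1/2}$ for $t\le t_1$, so that
\begin{equation}
|\LL w|_R^2\le C_R\,\NN(t_1)\|w\|_Y^2\qquad\mbox{on $(0,t_1)$}.
\label{residual2}
\end{equation}

\emph{Step 1: a priori bound.} We claim that there are $\varepsilon_3>0$
and $C_*\ge1$, independent of $U$ and $t_0$, such that
\begin{equation}
\NN(t_0)\le\varepsilon_3\quad\Longrightarrow\quad\NN(t_0)\le C_*\|w(0)\|^2.
\label{claim}
\end{equation}
Since $n\le C\|v\|$, we can fix $\Lambda>0$ with $C_1n^2\le\Lambda\|v\|^2$.
Take $R$ from Proposition \ref{p-obs} with $I=[0,\Lambda]$ and
$\varepsilon=1/(4C_1)$. For a large number $K\ge1$ set
\[
\mu(t)=\min\{\Lambda,\,K^{-2}(t-t_0)_+\},\qquad
t_2=t_0+\Lambda K^2,\qquad t_1=t_2+2K.
\]
If $e^{C_0(t_1-t_0)}\varepsilon_3<\varepsilon_2$, then \eqref{gronwall} and
continuity give
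\begin{equation}
\NN(t_1)\le e^{C_0(\Lambda K^2+2K)}\varepsilon_3<\varepsilon_2.
\label{later}
\end{equation}
Let $\vartheta$ be the weight associated with $\mu$, and set
$\mathcal I=\int_0^{t_1}\vartheta^2\|w\|_\HH^2\,dt$. On $(t_2,t_1)$ we have
$\mu=\Lambda$, so this part of the last integral in \eqref{weighted} is
absorbed. Moreover $\int_0^1\|w\|_Y^2\le C\|w(0)\|^2$ by \eqref{gronwall}.
Therefore
\begin{equation}
\mathcal I\le C\|w(0)\|^2+C_1\int_1^{t_2}\vartheta^2\|w\|_Y^2\,dt.
\label{I}
\end{equation}

Take smooth functions $\chi_j$, supported in $((j-1)K,(j+1)K)$, with
$\sum_j\chi_j^2=1$ and $|\chi_j'|\le C/K$. Take also a smooth function
$0\le\zeta\le1$ with $\zeta=0$ for $t\le0$ and $\zeta=1$ for $t\ge1$. For
those $j$ for which the support of $\chi_j$ meets $[0,t_2]$, the field
$y_j=\chi_j\zeta\vartheta w$ is supported in $[0,t_1]$ and satisfies
\[
(\mu(jK)+\LL)y_j=\chi_j\zeta\vartheta\,\LL w
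+\big\{(\chi_j\zeta)'+(\mu(jK)-\mu)\chi_j\zeta\big\}\vartheta w.
\]
On its support $|\mu(jK)-\mu|\le1/K$. Also $|w|_R\le C_R\|w\|_Y$. We apply
\eqref{obs} to $y_j$ with the constant $\mu(jK)\in[0,\Lambda]$, sum over
$j$, and use \eqref{residual2}. This gives
\[
C_1\int_1^{t_2}\vartheta^2\|w\|_Y^2\,dt
\le\Big(\frac14+C_2K^{-2}+C_2\NN(t_1)\Big)\mathcal I+C\|w(0)\|^2,
\]
with constants independent of $K$ and $t_0$. Choose $K$ with
$C_2K^{-2}\le1/4$. Then choose $\varepsilon_3$ so that \eqref{later} holds
and implies $C_2\NN(t_1)\le1/4$. Now \eqref{I} yields
$\mathcal I\le C\|w(0)\|^2$. As $\vartheta=1$ on $[0,t_0]$, this proves
\eqref{claim}.

If $C_*\|w(0)\|^2<\varepsilon_3$, the continuity of $\NN$ shows that
$\NN(t)\le C_*\|w(0)\|^2$ for all $t$. Then \eqref{concl1} follows from
\eqref{gronwall} and $\|k\|\le C\delta^{1/6}$.

\emph{Step 2: convergence.} For $\Phi\in\E$, the function $(w,\Phi)$ is
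square integrable on $(0,\infty)$, and it is Lipschitz continuous by the
equation. Hence it tends to zero. So $w(t)\to0$ weakly in $X$, and in
particular $V_w(t)\to0$. We also have $c(t)\to1$, both here and in the next
subsection, where $|c-1|\le|(w,\Phi_0)|$ for a smooth periodic $\Phi_0$.
Thus $\sigma(t)\to0$, whence $\delta(t)\to0$ and $\|k(t)\|\to0$.

To treat $v$ we separate low and high frequencies. Let
$\phi_0\in C_0^\infty(\R^3)$ be solenoidal with $\|\phi_0\|_2\le1$, and set
$\phi(\tau)=E(t,\tau)^*e^\Delta\phi_0$ for $\tau\le t$. This field decays
rapidly in $x$ and satisfies
\[
\partial_\tau\phi+c(\Delta-L_V)\phi=0,\quad \|\phi\|_2\le1,\quad
\int_{-\infty}^t\|\nabla\phi\|_{H^1}^2\,d\tau\le C,\quad
\|\phi(\tau)\|_\infty\le C(t-\tau)^{-3/4}.
\]
Testing \eqref{v-eq} with $\Pi\phi$, we get
\[
\frac d{d\tau}(v,\Pi\phi)=\int_\Omega v\cdot\big\{\Pi\partial_\tau\phi
+c(\Delta-L_V)\Pi\phi\big\}\,dx+c\int_\Omega v\cdot(U\cdot\nabla\Pi\phi)\,dx-\RR(\Pi\phi).
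\]
The expression in braces vanishes outside $B_2$, and its $L^2$-norm is at
most $C\|\nabla\phi\|_{H^1}$. The second integral is at most
$\|v\|_6\|U\|_2\|\nabla\Pi\phi\|_3$. The whole right-hand side is therefore
bounded by $C(\|\nabla v\|_2+\delta)\|\nabla\phi\|_{H^1}$, and
\[
|(v(t),\Pi e^\Delta\phi_0)|\le|(v(s),\Pi\phi(s))|
+C\Big(\int_s^\infty\big(\|\nabla v\|_2^2+\delta^2\big)\,d\tau\Big)^{1/2}.
\]
For fixed $s$, the first term on the right tends to zero as $t\to\infty$,
uniformly in $\phi_0$. Letting then $s\to\infty$, we conclude that
$(v(t),\Pi e^\Delta v(t))\to0$. On the other hand,
$\|v-\Pi e^\Delta v\|\le C\|\nabla v\|_2$. Hence
\[
\|v(t)\|^2\le o(1)+C\|\nabla v(t)\|_2,
\]
which proves \eqref{concl2}. Under the strong energy inequality, we start
\eqref{v-energy} from admissible times $s\to\infty$ along which
$\|v(s)\|\to0$, and obtain $\|v(t)\|\to0$. \qed

\subsection{Proof of Theorem \ref{t-orb}}

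We modulate the phase. The field $y_0=\partial_tU_b$ has no jump across
$\partial\Omega$, because the stroke is steady. It belongs to $\per(\HH)$
by \eqref{A1} and the equation for $W_b$, and $\LL y_0=0$. By Lemma
\ref{l-compact} there is $\Phi\in\E$ with $(y_0,\Phi)\not\equiv0$. Set
$\Phi_0(t)=(y_0(t),\Phi)\Phi$, so that $\int_0^T(y_0,\Phi_0)\,dt>0$. After a
change of the unit of length, we may assume that $\Phi$ is supported in
$B_1$. Define
\[
\LL^\sharp y=\LL y+(y,\Phi_0)\,y_0.
\]

We show that $\LL^\sharp$ has no exponent with $\re\lambda\ge0$. Let
$y=e^{\lambda t}\varphi$ solve $\LL^\sharp y=0$, and let
$\beta'=(y,\Phi_0)$. Then $\LL(y+\beta y_0)=0$. If $e^{\lambda T}\ne1$, we
choose the primitive $\beta$ with $\beta(t+T)=e^{\lambda T}\beta(t)$, and
the first hypothesis gives $y+\beta y_0=0$. If $e^{\lambda T}=1$, then
$\beta$ is a multiple of $t$ plus a periodic function. That multiple
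vanishes by the second hypothesis, and by the first one we can add a
constant to $\beta$ so that again $y+\beta y_0=0$. In both cases
\[
\beta'=-(y_0,\Phi_0)\beta,\qquad\beta(T)=e^{\lambda T}\beta(0).
\]
Since $\int_0^T(y_0,\Phi_0)\,dt>0$ and $\re\lambda\ge0$, this forces
$\beta=0$ and $y=0$. Proposition \ref{p-obs} therefore holds for
$\LL^\sharp$, with the same proof.

Given a weak solution $U$, solve by Peano's theorem
\[
\varpi'(t)=c(t):=1-\big[(U(\varpi(t))-U_b(t),\Phi_0(t))\big],\qquad\varpi(0)=0,
\]
where $[\,\cdot\,]$ denotes truncation to $[-1/2,1/2]$. As the stroke is
steady, $U\circ\varpi$ is a weak solution with clock $c$. The field
$w=U\circ\varpi-U_b$ satisfies $|c-1|\le C\|w\|_{2,B_1}$, so section
\ref{s-energy} applies. The truncation is inactive while
$\NN\le\varepsilon_2$, after decreasing $\varepsilon_2$ if necessary. Write
$\mathcal A(U)=a(U,\cdot)+b(U;U,\cdot)$. Since $\mathcal A(U_b)=-y_0$ and
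$c-1=-(w,\Phi_0)$, we find
\[
\LL^\sharp w=-b(w;w,\cdot)-(c-1)\big\{\mathcal A(U_b+w)-\mathcal A(U_b)\big\}.
\]
Moving the derivatives onto the test function, we see that the last braces
are bounded in $|\cdot|_R$ by $C_R(\|w\|_{2,B_R}+\|w\|^2_{2,B_R})$. Hence
\eqref{residual} holds for $\LL^\sharp$, and subsection \ref{ss-stab}
applies to $w$ with $\LL^\sharp$ in place of $\LL$. The theorem follows with
$\theta=\varpi^{-1}$. \qed

\subsection{Proof of Theorem \ref{t-inst}}
\label{ss-inst}

Let $e^{\lambda t}\varphi$ be a Floquet solution with $\re\lambda>0$. By
Proposition \ref{p-disc} there is $\mu\in(0,\re\lambda)$ that is not the
real part of any exponent. Set $\vartheta=e^{-\mu t}$ and
$y_1=\re(e^{\lambda t}\varphi)$. Replacing $\varphi$ by $i\varphi$ if
necessary, we may assume that
\begin{equation}
\vartheta y_1\notin L^2(0,\infty;\HH).
\label{growth}
\end{equation}

The field $y_1(0)$ need not have finite energy, so we build the initial
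value from a history. For small $s>0$ prescribe $V=V_b+sV_{y_1}$ for $t<0$.
Let $h^s(0)$ be the resulting displacement of the wake at $t=0$, and set
\[
U^s(0)=U_b(0)+s\re v_\varphi(0)+\Pi h^s(0).
\]
By Propositions \ref{p-wake} and \ref{p-disc}, we have $U^s(0)\in X$ and
$\|U^s(0)-U_b(0)\|\le Cs^{1/6}$. By \eqref{h-eq},
\[
s^{-1}h^s(0)=\int_{-\infty}^0E(0,\tau)L_{V_{y_1}}W_b(\tau)\,d\tau.
\]
As $s\to0$, this tends to $\re h_\lambda[V_\varphi](0)$ in
$L^2_{\rm loc}$ by dominated convergence. Hence
$s^{-1}(U^s(0)-U_b(0))\to y_1(0)$ in $L^2_{\rm loc}$.

Take $R$ from Proposition \ref{p-obs} with $I=\{\mu\}$ and
$\varepsilon=1/(4C_1)$, and enlarge it so that $C_1R^{-1/4}\le1/2$. Suppose
that, for a sequence $s\to0$, there are weak solutions $U^s=U_b+w^s$ with
these initial values and $\sup_t\|w^s\|_{2,B_R}<\varepsilon_0$. We derive a
contradiction if $\varepsilon_0$ is small.

For small $\varepsilon_0$ and $s$ we have $\sigma\le\varepsilon_1$ on $\R$.
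The first two terms on the right of \eqref{weighted} are $O(s^2)$, since
$v(0)=s\re v_\varphi(0)$ and $\mu<\re\lambda$. Moreover
$n^2\le\varepsilon_0^2+R^{-1/4}\|w^s\|_\HH^2$. Thus \eqref{weighted} shows
that $\mathcal I=\int_0^\infty\vartheta^2\|w^s\|_\HH^2\,dt$ is finite. By
\eqref{gronwall}, $\int_0^1\|w^s\|_Y^2\le Cs^2$. We now apply \eqref{obs}
to $\zeta\vartheta w^s$, with $\zeta$ as in subsection \ref{ss-stab}, and
use \eqref{residual} and \eqref{weighted}. This yields
\[
\mathcal I\le Cs^2+\Big(\frac14+C\varepsilon_0^2\Big)\mathcal I.
\]
So $\mathcal I\le Cs^2$ for small $\varepsilon_0$.

Along a subsequence, $\vartheta w^s/s$ converges weakly in
$L^2(0,\infty;\HH)$ to some $\vartheta y$. By \eqref{residual}, the limit
solves $\LL y=0$ for $t>0$, with $(y(0),\Phi)=(y_1(0),\Phi)$ for all
$\Phi\in\E$. Extended by zero to $t<0$, the difference $z=y-y_1$ solves
$\LL z=0$ on $\R$. For large $\Lambda$ we have
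$e^{-\Lambda t}z\in L^2(\R;\HH)$, and there is no exponent with real part
$\Lambda$. The Floquet transform of $e^{-\Lambda t}z$ must then vanish.
Thus $y=y_1$, which contradicts \eqref{growth}. \qed

\subsection{Proof of Proposition \ref{p-ex}}

1. We have $|V_b|\le C\alpha$ and $|\nabla^ju_b|\le C\alpha\jx^{-3-j}$.
Hence $|b(y;U_b,\Phi)|\le C\alpha\|y\|_Y\|\nabla\Phi\|_2$. Let
$e^{\lambda t}\varphi$ be a Floquet solution with $\re\lambda\ge0$. Lemma
\ref{l-reg} with $f=-b(\varphi;U_b,\cdot)$ and Hardy's inequality give
\[
\int_0^T\|\nabla\varphi\|_2^2\,dt\le C\alpha\int_0^T\|\nabla\varphi\|_2^2\,dt,
\]
with $C$ independent of $\alpha$. This is impossible for small $\alpha$.

2. By symmetry, $V_b$ solves Kirchhoff's equations for every density
$\varrho$, and $u_b$ does not depend on $\varrho$. Fix $\alpha$ so small
that $\int_\Omega|\nabla u_b||z|^2\le\frac12\|\nabla z\|_2^2$ for
$z\in H^1_0(\Omega)$. Let $\re\lambda>0$ and $V\in{\rm RM}$. There is a
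unique steady $y\in X^1$ with $V_y=V$ such that
$\langle(\lambda+\LL)y,\Phi\rangle=0$ for all $\Phi\in\E$ vanishing in $B$.
Existence follows from the Galerkin method for $y-(V-\Pi V)$. Uniqueness
and analyticity in $\lambda$ follow from the energy identity of Lemma
\ref{l-identity}, whose proof applies equally to fields vanishing in $B$.
The field $y$ is independent of $\varrho$.

Testing with $V'-\Pi V'$, $V'\in{\rm RM}$, we reduce $(\lambda+\LL)y=0$ to
a $6\times6$ system
\[
\big(A_0(\lambda)+\varrho^{-1}A_1(\lambda)\big)V=0.
\]
Both matrices are analytic for $\re\lambda>0$ and independent of
$\varrho$, and $A_0$ comes from the linearized equations of the body in
vacuum. If $J_1<J_2<J_3$ are the principal moments, the polynomial
$\det A_0$ has the root
\[
\alpha\sqrt{(J_2-J_1)(J_3-J_2)/(J_1J_3)}>0.
\]
By Hurwitz' theorem, a nearby root persists for large $\varrho$. \qed

\end{document}
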